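\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\title{Concavity and the small horizon limit of cohesive dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lipton's theorem on the small horizon limit of cohesive peridynamic evolutions. Uniformly bounded evolutions converge along a subsequence, in mean square and uniformly in time. The limit has bounded elastic and Griffith energy, obeys an energy inequality, and solves the elastic wave equation. The proof rests on two inequalities for a concave bond potential: subadditivity and the tangent line inequality. The first gives compactness and the sharp lower bound on the energy. The second turns that lower bound into convergence of the forces. No Korn inequality, no closure theorem in $SBV$ or $SBD$, and no splitting of the strain is used. The three hypotheses on the crack set under which the wave equation was originally derived turn out to be unnecessary.
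\end{abstract}

\section{Introduction}

Peridynamics \cite{Silling} describes a solid through forces between points that lie within a distance $\epsilon$ of each other, called the horizon. In the cohesive model of Lipton \cite{L14,L16} these forces are elastic at small strain and soften at large strain, so that one equation governs both waves and cracks. The main result of \cite{L16}, stated in Sections 5 and 6 of that paper, identifies the limit $\epsilon\to0$ as an evolution with the energy and the momentum balance of linear elastic fracture mechanics. Our purpose is to prove this result by a shorter route.

The proof in \cite{L16} has three parts. Compactness comes from a nonlocal Korn inequality. The energy of the limit comes from an adaptation of Gobbino's $\Gamma$-convergence theorem \cite{Gobbino}. The wave equation, which is the longest part, is obtained by splitting the strain at the softening threshold, estimating the two pieces, and identifying the weak limit of the subcritical piece. That identification uses three hypotheses: the limiting jump set is closed, it equals the concentration set of the fracture zones, and all bonds away from these zones are subcritical. Later work of Lipton and Jha \cite{LJ} also obtains a traction free condition on the crack, for a prescribed crack geometry. For the static problem, Almi, Davoli, Kubin and Tasso \cite{ADKT} prove compactness and $\Gamma$-convergence for a related energy without any bound on the displacement. This requires a structure theory in $GSBD$; see also \cite{CC}. We keep the bound on the displacement that is assumed in \cite{L16}.

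Our main observation is that the wave equation is a consequence of the lower bound on the energy. Perturb the displacement by $\tau\phi$, with $\phi$ smooth. Concavity bounds the nonlocal energy above by a quadratic polynomial in $\tau$. The limit energy bounds it below, asymptotically, by another quadratic polynomial. The two have the same leading coefficient, so their linear coefficients agree, and these are the nonlocal and the local force. The lower bound itself is reduced, by subadditivity, to a statement about a single function of one variable, which we settle by differentiating a measure.

Several ingredients are borrowed. Monotonicity in the horizon, its use in proving compactness, the reduction to lines, and the two point estimate \eqref{twopoint} go back to Gobbino \cite{Gobbino}; see \cite{GM} for general potentials. Averaging against $e\otimes e$ is a device from the theory of nonlocal spaces of vector fields \cite{Mengesha,DMT}. Perturbation of a lower semicontinuity inequality is a known way to identify weak limits of strains \cite{BCD}, and of stresses when the energies converge \cite{DFT}. Here the energies need not converge, and it is the large values of $\tau$ that matter. All these steps are proved below. Beyond textbook analysis we quote only the description of a $BD$ function by its slices \cite{ACD}, which \cite{L16} also uses.

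Section \ref{model} sets up the model. Sections \ref{limit} and \ref{wave} state the results, and Section \ref{proofs} contains the proofs.

\section{The cohesive model}\label{model}

Let $D\subset\R^d$, $d=2,3$, be bounded and open. The body is clamped on a layer of thickness $\alpha$, and its free part is $D_s=\{x\in D:\operatorname{dist}(x,\partial D)>\alpha\}$. Let $L^2_0$ be the space of fields in $L^2(\R^d;\R^d)$ that vanish outside $D_s$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $B$ for the unit ball of $\R^d$, and $\omega_n$ for the volume of the unit ball of $\R^n$.

The influence function $J:[0,1)\to[0,\infty)$ is bounded, measurable and not almost everywhere zero. The potential $f:[0,\infty)\to[0,\infty)$ is concave and $C^1$, with
\[
f(0)=0,\qquad f'(0)>0,\qquad f_\infty=\lim_{r\to\infty}f(r)<\infty .
\]
Thus $f$ is nondecreasing and subadditive, and $f(r)/r$ is nonincreasing. The function $g(r)=f(r^2)$ is Lipschitz, because $0\le f'(r^2)\le\min\{f'(0),f_\infty/r^2\}$.

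For $\xi\in B$ put $e=\xi/|\xi|$. The bond strain and the potential energy are
\begin{gather}
\Sb(u)=\frac{(u(x+\epsilon\xi)-u(x))\cdot e}{\epsilon|\xi|},\nonumber\\
PD^\epsilon(u)=\frac1{\epsilon\omega_d}\int_B\int_{\R^d}J(|\xi|)\,f\big(\epsilon|\xi|\,\Sb(u)^2\big)\,dx\,d\xi .\label{PD}
\end{gather}
For $u\in L^2_0$ and $2\epsilon<\alpha$ only points $x\in D$ contribute, and this is the energy of \cite{L16}. Since $g'$ is bounded and continuous, dominated convergence shows that $PD^\epsilon$ is $C^1$ on $L^2(D;\R^d)$, with
\begin{equation}\label{force}
(\nabla PD^\epsilon(u),\phi)=\frac2{\omega_d}\int_B\int_{\R^d}|\xi|J(|\xi|)\,f'\big(\epsilon|\xi|\,\Sb(u)^2\big)\,\Sb(u)\,\Sb(\phi)\,dx\,d\xi .
\end{equation}

Fix a density $\rho>0$, a body force $b\in C^1([0,T];L^2_0)$, and data $u_0,v_0\in L^2_0$. A \emph{cohesive evolution} is a solution $u^\epsilon\in C^2([0,T];L^2_0)$ of
\begin{equation}\label{motion}
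\rho u^\epsilon_{tt}=-\nabla PD^\epsilon(u^\epsilon)+b\ \text{ in }D_s,\qquad u^\epsilon(0)=u_0,\quad u^\epsilon_t(0)=v_0 .
\end{equation}
When $g''$ is bounded the force is Lipschitz on $L^2$, and Picard's theorem gives a unique solution. Our results apply to any solutions.

\section{The limit evolution and its energy}\label{limit}

A field $u\in L^1(\R^d;\R^d)$ belongs to $BD$ if its symmetric distributional gradient $Eu$ is a finite measure. We denote by $\E u$ the density of the absolutely continuous part of $Eu$. The jump set $J_u$ is countably rectifiable, with normal $\nu_u$ and jump $[u]$. The Cantor part $E^cu$ is the singular part of $Eu$ off $J_u$, and $u\in SBD$ means that $E^cu=0$. With $\kappa=\int_0^1r^dJ(r)\,dr$, the material constants of \cite{L16} are
\begin{equation}\label{constants}
\mu=\lambda=\frac{f'(0)\,\kappa}{d+2},\qquad \mathcal G_c=\frac{2\omega_{d-1}}{\omega_d}f_\infty\,\kappa .
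\end{equation}
Any positive values of $\mu$ and $\mathcal G_c$ arise from a potential $f(r)=c_1(1-\exp(-c_2r))$. Define
\begin{align*}
Q(u,w)&=\int_{\R^d}\big(2\mu\,\E u:\E w+\lambda\tr\E u\,\tr\E w\big)\,dx,\\
LEFM(u)&=Q(u,u)+\mathcal G_c\,\mathcal H^{d-1}(J_u)\qquad\text{for }u\in SBD,
\end{align*}
and set $LEFM(u)=\infty$ otherwise. We make the same assumption as \cite[Section 5]{L16}.

\begin{hypothesis}\label{hyp}
The data satisfy $LEFM(u_0)<\infty$. The $u^{\epsilon_k}$ are cohesive evolutions with these data and with $\epsilon_k\to0$, and
\[
\sup_k\sup_{0\le t\le T}\|u^{\epsilon_k}(t)\|_{L^\infty}<\infty .
\]
\end{hypothesis}

\begin{theorem}[Convergence]\label{T1}
Under Hypothesis \ref{hyp}, a subsequence of $u^{\epsilon_k}$ converges in $C([0,T];L^2_0)$ to a Lipschitz map $u^0:[0,T]\to L^2_0$ with $u^0(0)=u_0$. The velocity $u^0_t$ has a weakly continuous representative, and $u^{\epsilon_k}_t(t)\rightharpoonup u^0_t(t)$ in $L^2$ for every $t$. Moreover $u^0_t(0)=v_0$, and $\|u^0_t(t)-v_0\|\to0$ as $t\downarrow0$.
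\end{theorem}

In the remaining statements $u^0$ is any such limit.

\begin{theorem}[Bounded fracture energy]\label{T2}
For every $t\in[0,T]$ the field $u^0(t)$ belongs to $SBD$, and $LEFM(u^0(t))\le C$. The constant depends only on $\rho$, $LEFM(u_0)$, $\|v_0\|$ and $\int_0^T\|b\|\,dt$.
\end{theorem}

\begin{theorem}[Energy inequality]\label{T3}
Let
\[
\mathcal{GF}(t)=\tfrac\rho2\|u^0_t(t)\|^2+LEFM(u^0(t))-(b(t),u^0(t)).
\]
Then for every $t\in[0,T]$,
\begin{equation}\label{ineq}
\mathcal{GF}(t)\le\mathcal{GF}(0)-\int_0^t(b_t,u^0)\,ds .
\end{equation}
\end{theorem}

In \cite{L16} this inequality is stated for almost every $t$.

\section{The wave equation for the limit evolution}\label{wave}

The stress is the derivative of the bulk energy density with respect to the strain:
\begin{equation}\label{stress}
\sigma=2\big(2\mu\,\E u^0+\lambda\,(\tr\E u^0)\,I\big).
\end{equation}

\begin{theorem}[Wave equation]\label{T4}
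For every $t\in[0,T]$ the forces $-\nabla PD^{\epsilon_k}(u^{\epsilon_k}(t))$ converge to $\operatorname{div}\sigma(t)$ as distributions on $D$, and
\begin{equation}\label{waveeq}
\rho u^0_{tt}=\operatorname{div}\sigma+b
\end{equation}
in the sense of distributions on $(0,T)\times D_s$.
\end{theorem}

No assumption on the crack set is made.

\begin{remark}\rm
Theorem \ref{T4} corrects the statement printed in arXiv:1411.4609 in two details.

First, the stress there lacks the leading factor $2$ in \eqref{stress}. The factor is forced by \eqref{constants}: the bulk energy is $Q(u,u)$, whose derivative is $2Q(u,\cdot)$. It is present in the lemma of \cite[Section 7.5.2]{L16} that linearizes the force, and is lost in the computation that follows.

Second, the equation there is written on $D$. On the clamped layer, however, the displacement is prescribed in place of the equation of motion, so test fields must be supported in $D_s$. If the nonlocal equation does hold on all of $D$, our proof gives \eqref{waveeq} on $(0,T)\times D$ without change.
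\end{remark}

\section{Proofs}\label{proofs}

The first four subsections concern the static energy, and time enters only in the last. Let $\U$ be the space of bounded Borel fields on $\R^d$ that vanish outside $D$. Formula \eqref{PD} defines $PD^\epsilon$ on $\U$ for all $\epsilon>0$. Its integrand is $J(|\xi|)\,g(\sqrt{\epsilon|\xi|}\,\Sb(u))$. Since $g$ is Lipschitz and translations are continuous in $L^1$,
\begin{equation}\label{cont}
(\epsilon,u)\mapsto PD^\epsilon(u)\ \text{ is continuous on }(0,\infty)\times(\U,\|\cdot\|).
\end{equation}

\subsection{The energy on a line}

For a bounded measurable $v:\R\to\R$ with compact support, and $h>0$, set
\[
q_h(s)=\frac1h\,g\Big(\frac{v(s+h)-v(s)}{\sqrt h}\Big),\qquad F_h(v)=\int_\R q_h\,ds .
\]
If $v\in H^1(\R\setminus Z)$ for some finite set $Z$, put
\[
F_0(v)=f'(0)\int_\R|v'|^2\,ds+f_\infty\,\#J_v ,
\]
where $J_v\subset Z$ is the set of jumps. Otherwise put $F_0(v)=\infty$.

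The Cauchy--Schwarz inequality and subadditivity give
\[
f\Big(\frac1N\Big(\sum_{j=1}^N a_j\Big)^2\Big)\le f\Big(\sum_{j=1}^N a_j^2\Big)\le\sum_{j=1}^N f(a_j^2).
\]
Cutting a bond of length $Nh$ into $N$ bonds of length $h$, we deduce
\begin{equation}\label{chain}
g\Big(\frac{v(s+Nh)-v(s)}{\sqrt{Nh}}\Big)\le h\sum_{j=0}^{N-1}q_h(s+jh).
\end{equation}
Integration over $\R$ yields $F_{Nh}(v)\le F_h(v)$ for every integer $N\ge1$.

\begin{lemma}\label{line}
We have $F_h(v)\le F_0(v)$ for all $h>0$, and $F_h(v)\to F_0(v)$ as $h\to0$.
\end{lemma}

\begin{proof}
Suppose $F_0(v)<\infty$. If $[s,s+h]$ contains no jump, then $hq_h(s)\le f'(0)\int_s^{s+h}|v'|^2$. The other values of $s$ form a set of measure at most $h\,\#J_v$, on which $hq_h\le f_\infty$. Integration gives $F_h(v)\le F_0(v)$.

It remains to show that $F_0(v)\le L:=\liminf_{h\to0}F_h(v)$ when $L<\infty$. Along a sequence $h\to0$, the measures $q_h\,ds$ converge weakly$^*$ to a measure $m$ with $m(\R)\le L$. Let $s_1<s_2$ be Lebesgue points of $v$. Take $N=\lfloor(s_2-s_1)/h\rfloor$ and average \eqref{chain} over $s\in(s_1,s_1+h)$. The right side is then at most $\int_{s_1}^{s_2}q_h$. On the left, $Nh\to s_2-s_1$, the point $s+Nh$ stays within $h$ of $s_2$, and $g$ is Lipschitz. In the limit we get
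\begin{equation}\label{twopoint}
f\Big(\frac{|v(s_2)-v(s_1)|^2}{s_2-s_1}\Big)\le m([s_1,s_2]).
\end{equation}

Let $Z$ be the finite set of atoms of $m$ of mass at least $f_\infty$. Each point outside $Z$ lies in an open interval $I$ such that $m(I)<f(R)$ for some $R>0$. For $s_1,s_2\in I$ the argument of $f$ in \eqref{twopoint} is therefore less than $R$. Since $r\le Rf(r)/f(R)$ on $[0,R]$, we obtain, for all $\eta>0$,
\[
\int_{I\cap(I-\eta)}|v(s+\eta)-v(s)|^2ds\le\frac{R\,\eta}{f(R)}\int_\R m([s,s+\eta])\,ds\le\frac{RL}{f(R)}\,\eta^2 .
\]
Thus $v\in H^1_{\rm loc}(\R\setminus Z)$. Now divide \eqref{twopoint} by $s_2-s_1$ and let $s_2\downarrow s_1$. This gives $f'(0)|v'|^2\le dm/ds$ almost everywhere, where $dm/ds$ is the density of the absolutely continuous part of $m$. Hence $v\in H^1(\R\setminus Z)$ and
\[
F_0(v)\le\int_\R\frac{dm}{ds}\,ds+m(Z)\le L .\qedhere
\]
\end{proof}

\subsection{The energy of a fixed displacement}

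For $e\in S^{d-1}$ and $y\in e^\perp$, define the slice $u_{e,y}(s)=u(y+se)\cdot e$. We use the following form of the structure theorem of Ambrosio, Coscia and Dal Maso \cite[Theorem 4.5]{ACD}, combined with the area formula.

\begin{quote}
Let $u\in BD$ and $e\in S^{d-1}$. For almost every $y\in e^\perp$ the slice $u_{e,y}$ is in $BV(\R)$, and the absolutely continuous part of its derivative has density $\E u(y+se)e\cdot e$. Its jump set and its Cantor part $D^cu_{e,y}$ satisfy
\begin{align*}
\int_{e^\perp}\#J_{u_{e,y}}\,dy&=\int_{J_u\cap\{[u]\cdot e\ne0\}}|\nu_u\cdot e|\,d\mathcal H^{d-1},\\
\int_{e^\perp}|D^cu_{e,y}|(\R)\,dy&=|E^cu\,e\cdot e|(\R^d).
\end{align*}
\end{quote}

We also need two elementary integrals, for a symmetric matrix $A$ and a unit vector $\nu$:
\begin{equation}\label{sphere}
\int_{S^{d-1}}(Ae\cdot e)^2de=\frac{\omega_d}{d+2}\big(2|A|^2+(\tr A)^2\big),\qquad\int_{S^{d-1}}|\nu\cdot e|\,de=2\omega_{d-1}.
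\end{equation}

\begin{proposition}\label{fixed}
For $u\in\U$, $\epsilon>0$ and every integer $N\ge1$,
\[
PD^{N\epsilon}(u)\le PD^\epsilon(u),\qquad \sup_{\delta>0}PD^\delta(u)=LEFM(u).
\]
\end{proposition}

\begin{proof}
In polar coordinates,
\[
PD^\epsilon(u)=\frac1{\omega_d}\int_0^1r^dJ(r)\int_{S^{d-1}}\int_{e^\perp}F_{\epsilon r}(u_{e,y})\,dy\,de\,dr .
\]
The first claim follows from $F_{Nh}\le F_h$. By Lemma \ref{line} and Fatou's lemma,
\[
\sup_{\delta>0}PD^\delta(u)=\Lambda(u):=\frac{\kappa}{\omega_d}\int_{S^{d-1}}\int_{e^\perp}F_0(u_{e,y})\,dy\,de .
\]
If $u\in SBD$, the structure theorem gives
\[
\int_{e^\perp}F_0(u_{e,y})\,dy=f'(0)\int_{\R^d}(\E u\,e\cdot e)^2dx+f_\infty\int_{J_u\cap\{[u]\cdot e\ne0\}}|\nu_u\cdot e|\,d\mathcal H^{d-1}.
\]
At each point of $J_u$ we have $[u]\cdot e\neq0$ for almost every $e$. Tonelli's theorem, \eqref{sphere} and \eqref{constants} then give $\Lambda(u)=LEFM(u)$.

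It remains to check that $\Lambda(u)<\infty$ implies $u\in SBD$. In that case $\int_{e^\perp}F_0(u_{e,y})\,dy<\infty$ for all $e$ in a set $G$ of full measure. The slices are uniformly bounded and supported in intervals of bounded length, so $|Du_{e,y}|(\R)\le C(1+F_0(u_{e,y}))$. They vanish for $y$ outside a bounded set. By Fubini's theorem, $Eu\,e\cdot e=\partial_e(u\cdot e)$ is a finite measure for $e\in G$. No nonzero quadratic form vanishes on $G$, so the matrices $e\otimes e$, $e\in G$, span the symmetric matrices. Hence $u\in BD$. For $e\in G$ almost every slice has no Cantor part, so $E^cu\,e\cdot e=0$. The same spanning property gives $E^cu=0$.
\end{proof}

\subsection{Compactness and the lower bound}

\begin{proposition}\label{compact}
Let $\epsilon_k\to0$ and $u_k\in\U$.
\begin{enumerate}
\item[\rm(a)] If $u_k\to u\in\U$ in $L^2$, then $LEFM(u)\le\liminf_kPD^{\epsilon_k}(u_k)$.
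\item[\rm(b)] If $\|u_k\|_{L^\infty}$ and $PD^{\epsilon_k}(u_k)$ are bounded, then $\{u_k\}$ is precompact in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\delta>0$, let $\delta_k=\lceil\delta/\epsilon_k\rceil\epsilon_k$. Then $\delta_k\to\delta$, and Proposition \ref{fixed} gives
\begin{equation}\label{coarse}
PD^{\delta_k}(u_k)\le PD^{\epsilon_k}(u_k).
\end{equation}

(a) By \eqref{cont} the left side of \eqref{coarse} tends to $PD^\delta(u)$. Take the supremum over $\delta$ and use Proposition \ref{fixed}.

(b) Let $\|u_k\|_{L^\infty}\le M$, with $M>0$. Set $c=d/\int_BJ(|\xi|)\,d\xi$, so that $c\int_BJ(|\xi|)\,e\otimes e\,d\xi=I$, and define
\[
A_\delta u(x)=c\int_BJ(|\xi|)\,\big(u(x+\delta\xi)\cdot e\big)\,e\,d\xi .
\]
Then $A_\delta u-u=c\int_BJ\,\Delta\,e\,d\xi$, where $\Delta=(u(x+\delta\xi)-u(x))\cdot e$. If $|u|\le M$ and $\delta\le1$, then
\[
\frac{f(4M^2)}{4M^2}\,\Delta^2\le f(\Delta^2)\le f\Big(\frac{\Delta^2}{\delta|\xi|}\Big).
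\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{average}
\|A_\delta u-u\|^2\le C\delta\,PD^\delta(u),
\end{equation}
with $C$ independent of $\delta$ and $u$.

The operator $A_\delta$ is convolution with a bounded, compactly supported kernel that depends continuously on $\delta$ in $L^1$. Hence $A_\delta:L^2(D)\to L^2(\R^d)$ is compact, and $A_{\delta_k}\to A_\delta$ in norm. For $\delta<1$, apply \eqref{average} at scale $\delta_k$ and use \eqref{coarse} to get
\[
\limsup_k\|A_\delta u_k-u_k\|\le C\sqrt\delta .
\]
Since $\{A_\delta u_k\}_k$ is precompact and $\delta$ is arbitrary, $\{u_k\}$ is totally bounded.
\end{proof}

\subsection{Convergence of the forces}

\begin{proposition}\label{forces}
Let $\epsilon_k\to0$, let $u_k\to u$ in $L^2$ with $u_k,u\in\U$, and suppose $PD^{\epsilon_k}(u_k)\le C$. For $\phi\in C_c^\infty(D;\R^d)$ put $\ell_k=(\nabla PD^{\epsilon_k}(u_k),\phi)$. Then
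\[
|\ell_k|\le C+Q(\phi,\phi)\qquad\text{and}\qquad\ell_k\to2Q(u,\phi).
\]
\end{proposition}

\begin{proof}
A concave function lies below its tangents, and $f'\le f'(0)$. So for $h>0$ and real $p,q,\tau$,
\[
f\big(h(p+\tau q)^2\big)\le f(hp^2)+2\tau h\,f'(hp^2)\,pq+\tau^2h\,f'(0)\,q^2 .
\]
Take $h=\epsilon_k|\xi|$, $p=\Sb(u_k)$ and $q=\Sb(\phi)$, and integrate as in \eqref{PD}. By \eqref{force} the middle term gives $\tau\ell_k$. Since $\Sb(\phi)=\int_0^1\E\phi(x+\theta\epsilon_k\xi)e\cdot e\,d\theta$, Jensen's inequality and \eqref{sphere} bound the last term by $\tau^2Q(\phi,\phi)$. Thus
\begin{equation}\label{upper}
0\le PD^{\epsilon_k}(u_k+\tau\phi)\le C+\tau\ell_k+\tau^2Q(\phi,\phi).
\end{equation}
The choices $\tau=\pm1$ give the bound on $\ell_k$.

Let $\ell$ be the limit of a subsequence of $\ell_k$. By Proposition \ref{compact}(a), $LEFM(u)\le C$. Adding $\tau\phi$ does not change the jump set of $u$. Proposition \ref{compact}(a), applied to $u_k+\tau\phi$ along the subsequence, and \eqref{upper} therefore give
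\[
LEFM(u)+2\tau Q(u,\phi)+\tau^2Q(\phi,\phi)=LEFM(u+\tau\phi)\le C+\tau\ell+\tau^2Q(\phi,\phi).
\]
The quadratic terms cancel, leaving $\tau\,(2Q(u,\phi)-\ell)\le C$ for every $\tau\in\R$. Hence $\ell=2Q(u,\phi)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}}

Write $u^k=u^{\epsilon_k}$. Hypothesis \ref{hyp} implies $u_0\in\U$, so $PD^{\epsilon_k}(u_0)\le LEFM(u_0)$ by Proposition \ref{fixed}. Testing \eqref{motion} with $u^k_t$ then gives
\begin{equation}\label{balance}
\tfrac\rho2\|u^k_t(t)\|^2+PD^{\epsilon_k}(u^k(t))\le C_0+\int_0^t(b,u^k_t)\,ds,
\end{equation}
where $C_0=\tfrac\rho2\|v_0\|^2+LEFM(u_0)$. In particular $V=\max_t\|u^k_t(t)\|$ satisfies $\frac\rho2V^2\le C_0+V\int_0^T\|b\|\,dt$. So both terms on the left of \eqref{balance} are bounded, uniformly in $k$ and $t$, by a constant of the kind stated in Theorem \ref{T2}.

\medskip\noindent{\bf Convergence and energy bound.}
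The maps $t\mapsto u^k(t)$ are uniformly Lipschitz in $L^2$. By Proposition \ref{compact}(b), $\{u^k(t)\}$ is precompact for each $t$. The Arzel\`a--Ascoli theorem gives a subsequence that converges in $C([0,T];L^2_0)$ to a Lipschitz map $u^0$, with $u^0(0)=u_0$ and $u^0(t)\in\U$. By Proposition \ref{compact}(a),
\begin{equation}\label{lsc}
LEFM(u^0(t))\le\liminf_kPD^{\epsilon_k}(u^k(t))\qquad\text{for every }t .
\end{equation}
This proves Theorem \ref{T2}. Note that $\E u^0$ is jointly measurable in $(t,x)$: for each $t$ it is the almost everywhere limit of the spatial mollifications of $Eu^0(t)$, and these are continuous in $(t,x)$. Hence $\sigma\in L^\infty(0,T;L^2)$.

\medskip\noindent{\bf Wave equation.}
Since $2Q(u^0(t),\phi)=\int\sigma(t):\E\phi\,dx$, Proposition \ref{forces} gives the convergence of the forces at each time. For $\phi\in C_c^\infty(D_s;\R^d)$, integrate \eqref{motion} in time. Proposition \ref{forces} and bounded convergence give, for every $t$,
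\begin{equation}\label{momentum}
\lim_k\rho\,(u^k_t(t),\phi)=\rho\,(v_0,\phi)+\int_0^t\Big((b,\phi)-\int_D\sigma:\E\phi\,dx\Big)ds .
\end{equation}
These test fields are dense in $L^2_0$, and the velocities are bounded. So $u^k_t(t)$ converges weakly to some $w(t)$ for every $t$. By \eqref{momentum}, $w$ is weakly continuous and $w(0)=v_0$. Passing to the limit in $u^k(t)=u_0+\int_0^tu^k_t\,ds$ shows that $w=u^0_t$. The left side of \eqref{momentum} is thus $\rho\,(u^0_t(t),\phi)$, and differentiation in $t$ gives \eqref{waveeq}. This proves Theorem \ref{T4}.

\medskip\noindent{\bf Energy inequality.}
Integration by parts turns the integral in \eqref{balance} into
\[
(b(t),u^k(t))-(b(0),u_0)-\int_0^t(b_t,u^k)\,ds ,
\]
which converges to the same expression with $u^0$ in place of $u^k$. On the left of \eqref{balance} use \eqref{lsc} and the weak lower semicontinuity of the norm. The result is \eqref{ineq}, which proves Theorem \ref{T3}.

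\medskip\noindent{\bf Initial velocity.}
By Proposition \ref{fixed} and \eqref{cont}, $LEFM$ is a supremum of continuous functions on $\U$, and so is lower semicontinuous. Letting $t\downarrow0$ in \eqref{ineq} therefore gives $\limsup_{t\downarrow0}\|u^0_t(t)\|\le\|v_0\|$. Together with $u^0_t(t)\rightharpoonup v_0$, this gives strong convergence and completes the proof of Theorem \ref{T1}. \qed

\begin{remark}\rm
The estimate of the process zone in \cite[Section 4]{L16} was not needed above. For completeness we recall how it follows from \eqref{balance}. Fix $\underline k>0$, $0\le\beta<1$ and $0<\theta\le1$. The process zone consists of the points $x$ at which the bonds with $\epsilon|\xi|\Sb^2>\underline k^2(\epsilon|\xi|)^\beta$ carry more than the fraction $\theta$ of the weight $m_J=\int_B|\xi|J(|\xi|)\,d\xi$. On these bonds concavity gives $f(\epsilon|\xi|\Sb^2)\ge|\xi|f(\underline k^2\epsilon^\beta)$. By Chebyshev's inequality the zone has volume at most
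\[
\frac{\omega_d\,\epsilon\,PD^\epsilon(u^\epsilon(t))}{m_J\,\theta\,f(\underline k^2\epsilon^\beta)}=O(\epsilon^{1-\beta}),
\]
uniformly in $t$.
\end{remark}

\section{Conclusions}

The small horizon limit of cohesive dynamics follows from two properties of the bond potential. Subadditivity makes the energy decrease when the horizon is multiplied by an integer, and this gives compactness and the Griffith lower bound. The tangent line inequality converts that bound into convergence of the forces, with no information about where the bonds soften. As in \cite{L16}, the uniform bound on the displacement is assumed, and neither irreversibility nor a traction free condition on the crack is asserted.

\end{document}
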